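\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CS}{\mathcal{S}}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Exponentially large Sidorenko exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Sidorenko exponent $s(F)$ of an $r$-partite $r$-graph $F$ is the least $s$ such that every $r$-graph of density $p$ has $F$-density at least $p^s$. For graphs it is at most $2e(F)$. We prove that this approximate form of Sidorenko's inequality fails for hypergraphs, even with a constant polynomial in $r$: the ratio $s(F)/e(F)$ can be as large as $(5/4)^{r-o(r)}$, and a hypergraph with $m$ edges can have $s(F)\geq 2^{m-1}$. We also determine, up to any $\eps>0$, the Tur\'an exponents of some hypergraphs for which the deletion method is off by an exponential factor. The proofs rest on a lower bound for $s(F)$ by the rank of an inclusion matrix.
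\end{abstract}

\maketitle

\section{Introduction}

For $r$-uniform hypergraphs ($r$-graphs) $F$ and $H$, let $t(F,H)$ be the probability that a uniformly random map $V(F)\to V(H)$ sends edges to edges. Let $K$ be the $r$-graph consisting of one edge, so that $t(K,H)$ is the edge density of $H$. When $F$ is $r$-partite, its \emph{Sidorenko exponent} $s(F)$ is the least real number $s$ such that
$$
t(F,H)\geq t(K,H)^s
$$
for all $H$. It is finite, and random hypergraphs show that it is at least the number $e(F)$ of edges. Sidorenko \cite{Sidorenko} conjectured that $s(F)=e(F)$ for all bipartite graphs. A counterexample was recently announced in \cite{OpenAI}, but the conjecture is known to be approximately true. By a theorem of Conlon, Fox, and Sudakov \cite{CFS}, a bipartite graph without isolated vertices satisfies
\begin{equation}\label{eq:approx}
s(F)\leq e(F)+\tfrac12v(F)\leq 2e(F).
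\end{equation}

For $r\geq3$, Sidorenko already knew that equality can fail. His example is the loose triangle $T$, with edges
\begin{equation}\label{eq:T}
\{y_1,x_2,x_3\},\qquad \{x_1,y_2,x_3\},\qquad \{x_1,x_2,y_3\}.
\end{equation}
Following work of Mandache \cite{Mandache}, it was shown by Fox, Sah, Sawhney, Stoner, and Zhao \cite{FSSSZ} that $s(T)=4$. Conlon, Lee, and Sidorenko \cite{CLS} found many more hypergraphs with $s(F)>e(F)$, and proved that for each of them the Tur\'an number $\ex(n,F)$ exceeds the probabilistic deletion bound by a power of $n$. Nie and Spiro \cite{NieSpiro} related $s(F)$ to random Tur\'an problems and raised the problem of determining Sidorenko exponents. General upper bounds were obtained by Lee \cite{Lee}.

These works leave open how far Sidorenko's inequality can fail, and in particular whether \eqref{eq:approx} extends to hypergraphs with some absolute constant in place of $2$. The largest value of $s(F)/e(F)$ that we know of in the literature is $4/3$, attained by $T$. We show that there is no such constant, and that any constant depending on $r$ has to grow exponentially.

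\begin{theorem}[Growth in the uniformity]\label{thm:ratio}
For every $r\geq4$ there is an $r$-partite $r$-graph $F$ on $2r$ vertices with
$$
s(F)\geq \frac{(5/4)^r}{2r(r+1)}\,e(F).
$$
\end{theorem}

Nor can $s(F)$ be bounded by a polynomial in $e(F)$. The case $m=3$ of the next theorem is the loose triangle.

\begin{theorem}[Growth in the number of edges]\label{thm:edges}
For every $m\geq3$ there is an $r$-partite $r$-graph $F$, where $r=2^{m-1}-1$, with $e(F)=m$ and $s(F)\geq2^{m-1}$.
\end{theorem}

For Tur\'an numbers we obtain exponential improvements which are essentially sharp. A hypergraph is \emph{$d$-degenerate} if its vertices can be ordered so that each is the last vertex of at most $d$ edges. For a $d$-degenerate $r$-graph, the deletion method gives no more than $n^{r-1/d}$ edges, whichever subhypergraph it is applied to. The \emph{trace} of $F$ on a vertex set $U$ has as its edges the sets $e\cap U$ with $e\in E(F)$.

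\begin{theorem}[Tur\'an exponents]\label{thm:turan}
Let $k\geq1$, $r=3k+1$, and $\eps>0$. There is an $r$-partite $r$-graph $F$, whose trace on every union of parts is $3^k$-degenerate, such that
$$
n^{r-4^{-k}-\eps}\ll_{k,\eps}\ex(n,F)\ll_{k,\eps} n^{r-4^{-k}}.
$$
\end{theorem}

All the lower bounds come from one construction. To state its general consequence, let $F$ be an $r$-graph and let $1\leq k\leq r/2$. Call an $r$-set $x\subset V(F)$ \emph{$2k$-covered} if each of its $2k$-subsets lies in some edge of $F$. Form the matrix whose rows are the $2k$-covered $r$-sets $x$, whose columns are the $k$-sets $S\subset V(F)$, and whose entries are $1_{S\subset x}$. Let $\rho_k(F)$ be its rank over $\R$.

\begin{theorem}[Rank bound]\label{thm:rank}
Let $F$ be an $r$-partite $r$-graph with at least one edge, and let $1\leq k\leq r/2$. Then the following hold.
\begin{enumerate}
\item We have $s(F)\geq\rho_k(F)$.
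\item If $\rho_k(F)\geq2$, then for every $\eps>0$ and all sufficiently large $n$,
$$
\ex(n,F)\gg_{F,\eps} n^{\,r-\frac{v(F)-r}{\rho_k(F)-1}-\eps}.
$$
\end{enumerate}
\end{theorem}

Part (2) is the usual deletion bound with $\rho_k(F)$ in place of $e(F)$. The gain comes from the fact that a few edges can cover a great many $r$-sets.

Our examples have growing uniformity. We do not decide whether $s(F)/e(F)$ is bounded for each fixed $r\geq3$, and we do not claim that the base $5/4$ is optimal.

\subsection*{Related results}

Our construction descends from Behrend's sphere construction \cite{Behrend}, in the continuous form used by Green and Wolf \cite{GreenWolf}. Its use to build dense graphs whose triangles all satisfy a linear equation is due to Ruzsa and Szemer\'edi \cite{RS}. Graphs of this kind give $s(T)\geq4$ in \cite{FSSSZ}, and they also appear in the work of Shapira and Yuster \cite{ShapiraYuster} on blow-ups of triangles. The case $k=1$ of Theorem \ref{thm:rank} extends that argument to arbitrary $F$. To obtain growth exponential in $r$, we attach the vectors to $k$-sets rather than to vertices, and use one equation involving all $\binom rk$ of them.

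The passage from Sidorenko exponents to lower bounds for $\ex(n,F)$ is the idea of \cite{CLS}. The passage to upper bounds, by adding apex vertices, is that of \cite{Lee}. We give direct proofs of the versions that we need.

Fox, Sankar, Simkin, Tidor, and Zhou \cite{FSSTZ} showed that degeneracy alone does not control Tur\'an exponents, since a $1$-degenerate hypergraph can have a dense $1$-skeleton. The condition on traces in Theorem \ref{thm:turan} shows that our examples are of a different kind.

\subsection*{Organization of the paper}

Section \ref{sec:outline} describes the construction and states the two probability estimates on which it rests (Propositions \ref{prop:edge} and \ref{prop:copy}). Section \ref{sec:patterns} introduces three families of hypergraphs and computes the relevant ranks. The two estimates are proved in Section \ref{sec:gaussian}, after a discussion of the loose triangle. Section \ref{sec:upper} contains the upper bound in Theorem \ref{thm:turan}, and Section \ref{sec:final} completes the proofs of all four theorems.

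\section{Proof outline of the rank bound}\label{sec:outline}

\subsection{Notation and conventions}

We write $[n]=\{1,\dots,n\}$, and $\binom Xk$ for the family of $k$-subsets of $X$. The numbers of vertices and edges of $F$ are $v(F)$ and $e(F)$. The Tur\'an number $\ex(n,F)$ is the largest number of edges in an $r$-graph on $n$ vertices with no copy of $F$. In statements about it, $n$ is assumed to be sufficiently large. We write $X\ll Y$ for $X=O(Y)$, with subscripts indicating what the constant may depend on. Logarithms are natural, and $\R^D$ carries the Euclidean inner product.

\subsection{The two probability estimates}

The construction has three parameters: integers $R\geq2$ and $D>R$, and a real number $0<\eta\leq1$. One should think of $D$ as much larger than $R$, and of $\eta$ as tending to $0$.

\begin{definition}\label{def:regular}
Vectors $g_1,\dots,g_R\in\R^D$ form an \emph{$\eta$-simplex} if
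\begin{equation}\label{eq:simplex}
\Big|\langle g_i,g_j\rangle-\Big(1_{i=j}-\frac1R\Big)\Big|\leq2\eta\qquad\text{for all }i,j\in[R].
\end{equation}
\end{definition}

This says that the vectors are close to the vertices of a regular simplex centred at the origin. It does not depend on their order. Let $p=p(R,D,\eta)$ be the probability that $R$ independent standard Gaussian vectors in $\R^D$ form an $\eta$-simplex, and put
$$
q=q(R,D,\eta)=(8R^2\eta)^{D/2}.
$$

\begin{proposition}[One simplex]\label{prop:edge}
We have $p\gg_{R,D}\eta^{(D+R^2)/2}$.
\end{proposition}

\begin{proposition}[Many simplices]\label{prop:copy}
Let $\CS$ be a finite set, and let $(g_S)_{S\in\CS}$ be independent standard Gaussian vectors in $\R^D$. Let $\CE$ and $\CC$ be families of $R$-subsets of $\CS$ with the following properties:
\begin{enumerate}
\item Any two elements of a member of $\CC$ lie in a common member of $\CE$.
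\item The indicator vectors of the members of $\CC$ span a subspace of $\R^{\CS}$ of dimension $\rho$.
\end{enumerate}
Then the probability that $(g_S)_{S\in E}$ is an $\eta$-simplex for every $E\in\CE$ is at most $q^{\rho}$.
\end{proposition}

\subsection{The construction}\label{sec:construction}

Given $1\leq k\leq r/2$, take $R=\binom rk$. Choose independent standard Gaussian vectors $g_S\in\R^D$ for $S\in\binom{[n]}k$. Let $H_n$ be the $r$-graph on $[n]$ in which $x$ is an edge exactly when $(g_S)_{S\in\binom xk}$ is an $\eta$-simplex.

Each $r$-set is an edge with probability $p$. Now fix an $r$-graph $F$ and an injection $\varphi:V(F)\to[n]$. In Proposition \ref{prop:copy}, let $\CE$ consist of the sets $\binom{\varphi(e)}k$ with $e\in E(F)$, and let $\CC$ consist of the sets $\binom{\varphi(x)}k$ with $x$ a $2k$-covered $r$-set. Two $k$-subsets of such an $x$ lie in a common $2k$-subset of $x$, and therefore in a common edge of $F$. Thus (1) holds, and (2) holds with $\rho=\rho_k(F)$. We conclude that
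\begin{equation}\label{eq:copy}
\mathbb{P}(\varphi\text{ is a homomorphism from }F\text{ to }H_n)\leq q^{\rho_k(F)}.
\end{equation}
For large $D$, the powers of $\eta$ in Proposition \ref{prop:edge} and in $q$ have ratio close to $1$. So the density of $F$ in $H_n$ is at most about $p^{\rho_k(F)}$, which is what Theorem \ref{thm:rank} asserts.

\section{Three families of hypergraphs}\label{sec:patterns}

\subsection{Covering arrays}

Identify $a\in\{0,1\}^r$ with the $r$-set $\{(i,a_i):i\in[r]\}$. A subset of $\{0,1\}^r$ then becomes an $r$-partite $r$-graph on $[r]\times\{0,1\}$. The first half of the following proof is the standard random construction of a covering array; see \cite{KleitmanSpencer}.

\begin{lemma}\label{lem:array}
For $1\leq k\leq r/2$ there is an $r$-partite $r$-graph $F$ on $2r$ vertices with
$$
e(F)\leq\Big\lceil4^k\log\Big(4^k\binom r{2k}\Big)\Big\rceil\leq2r4^k
\qquad\text{and}\qquad
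\rho_k(F)\geq\sum_{j=0}^k\binom rj.
$$
\end{lemma}

\begin{proof}
There are $M=4^k\binom r{2k}\leq3^r$ ways to choose $2k$ coordinates and prescribe their values. Take $N=\lceil4^k\log M\rceil$ independent uniform elements of $\{0,1\}^r$. The probability that some prescription is matched by none of them is at most $M(1-4^{-k})^N<1$. Hence there is an $F$ with at most $N$ edges for which every $a\in\{0,1\}^r$ is $2k$-covered.

Regard the columns of the inclusion matrix as functions of $a$. They include the indicator function of every subcube obtained by fixing $k$ coordinates. Each monomial $\prod_{i\in I}a_i$ with $|I|\leq k$ is a sum of such functions, and these monomials are linearly independent on $\{0,1\}^r$.
\end{proof}

\subsection{Intersecting families}

For $m\geq3$, let $F_m$ be the hypergraph whose vertices are the nonempty proper subsets of $[m]$, and whose edges are the $m$ families $e_i=\{A:i\in A\}$. The complementary pairs $\{A,A^c\}$ divide the vertices into $r=2^{m-1}-1$ parts, and each edge meets each part once. Thus $F_m$ is an $r$-partite $r$-graph.

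\begin{lemma}\label{lem:intersecting}
We have $\rho_1(F_m)\geq2^{m-1}$.
\end{lemma}

\begin{proof}
Two vertices lie in a common edge exactly when they intersect as subsets of $[m]$. So the $2$-covered $r$-sets are the intersecting families of $r$ vertices.

Fix a vertex $A$, and write $w(B)=\sum_{i\in B}w_i$ for $w\in\R^m$. The hyperplane $w(A)=w(A^c)$ meets $(0,\infty)^m$, and different complementary pairs give different hyperplanes. We can therefore choose $w\in(0,\infty)^m$ with $w(A)=w(A^c)$ and with $w(B)\neq w(B^c)$ for every other pair. Let $x$ consist of the heavier member of each of these other $r-1$ pairs. Each member of $x$ has more than half of the total weight, so it meets $A$, $A^c$, and all members of $x$. Thus both $x\cup\{A\}$ and $x\cup\{A^c\}$ are $2$-covered.

Subtracting these two rows, we find in the row space the vector with entry $1$ at $A$, entry $-1$ at $A^c$, and $0$ elsewhere. The $r$ complementary pairs give $r$ such vectors. They are linearly independent and have coordinate sum $0$. The row of $e_1$ has coordinate sum $r$, so the rank is at least $r+1$.
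\end{proof}

\subsection{Joins of loose triangles}\label{sec:joins}

The \emph{join} $F*F'$ of two hypergraphs on disjoint vertex sets has edges $e\cup e'$, where $e\in E(F)$ and $e'\in E(F')$. The loose triangle \eqref{eq:T} is $3$-partite, with parts $\{x_i,y_i\}$. Let $J_k$ be the join of $k$ copies of $T$. It has $6k$ vertices and $3^k$ edges.

Let $A_\ell$ be the $1$-graph with $\ell$ vertices and $\ell$ edges, and put
$$
P=P_{k,\ell}=J_k*A_\ell,\qquad r=3k+1.
$$
Denote the parts of $P$ by $P_1,\dots,P_r$, where the $j$th copy of $T$ supplies $P_{3j-2},P_{3j-1},P_{3j}$, and $P_r=V(A_\ell)$. The vertices of $P_r$ are the \emph{apexes}. A \emph{section} is a $(k+1)$-set with one vertex from each copy of $T$ and one apex.

Let $\overline T$ be $T$ with the edge $\{x_1,x_2,x_3\}$ added. Define $\overline P$ in the same way as $P$, using $\overline T$ instead of $T$. Every edge of $\overline P$ contains exactly $3^k$ sections.

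\begin{lemma}\label{lem:join}
The following statements hold.
\begin{enumerate}
\item Two sections which lie in a common edge of $\overline P$ lie in a common edge of $P$.
\item The inclusion matrix of edges of $\overline P$ against sections has rank $4^k\ell$.
\item In any $r$-colouring of $V(P)$ under which every edge receives all $r$ colours, the colour classes are $P_1,\dots,P_r$ in some order.
\end{enumerate}
\end{lemma}

\begin{proof}
The union of two sections has at most two vertices in each copy of $T$, and any two vertices of an edge of $\overline T$ lie in an edge of $T$. This gives (1).

The edge--vertex incidence matrix of $\overline T$ has rank $4$, because each $y_i$ belongs to just one edge. The matrix in (2) is the Kronecker product of $k$ copies of this matrix and the $\ell\times\ell$ identity matrix, so it has rank $4^k\ell$.

For (3), note that vertices from different factors of the join lie in a common edge. The factors therefore use disjoint sets of colours, so each copy of $T$ uses exactly three and the apexes use one. Within a copy of $T$, the vertices $x_1,x_2,x_3$ have distinct colours, and then $y_i$ must have the colour of $x_i$.
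\end{proof}

To obtain a hypergraph for which the order of the parts is irrelevant, fix an edge $f=\{f_1,\dots,f_r\}$ of $P$, with $f_i\in P_i$. Take vertices $z_1,\dots,z_r$. For each permutation $\pi$ of $[r]$, attach a copy $P^\pi$ of $P$ by identifying $f_i$ with $z_{\pi(i)}$ for all $i$, keeping the copies otherwise disjoint. Call the result $P^*$. It is $r$-partite, with the part $P_i$ of $P^\pi$ placed in class $\pi(i)$.

\begin{lemma}\label{lem:degenerate}
The trace of $P^*$ on every union of parts is $3^k$-degenerate.
\end{lemma}

\begin{proof}
List $z_1,\dots,z_r$ first. Then, for each $\pi$ in turn, list the remaining non-apex vertices of $P^\pi$, followed by its remaining apexes. Consider the trace on a fixed union of parts.

Only one edge of the trace lies within $\{z_1,\dots,z_r\}$, so each $z_j$ is last in at most one edge. Any other vertex $u$ belongs to a unique $P^\pi$. If $u$ is an apex there, it has degree $3^k$ in $P^*$. If not, an edge of the trace in which $u$ is last contains no apex of $P^\pi$ except possibly $f_r$. It is then the trace of one of the $3^k$ edges of $P^\pi$ through $f_r$.
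\end{proof}

\section{Proof of Propositions \ref{prop:edge} and \ref{prop:copy}}\label{sec:gaussian}

\subsection{A model case}

Take $r=3$ and $k=1$, so that each vertex $u$ carries a vector $g_u$. Three vertices form an edge when their vectors have squared lengths about $2/3$ and pairwise inner products about $-1/3$. These six scalar conditions force the sum of the three vectors to have length $O(\eta^{1/2})$, an event of probability about $\eta^{D/2}$. Once the sum is that short, the six conditions cost only a further factor $\eta^{O(1)}$.

In a copy of the loose triangle, each pair from $\{x_1,x_2,x_3\}$ lies in an edge. Since the conditions involve only pairs, $\{x_1,x_2,x_3\}$ is an edge as well. So four linearly independent sums are short, and the probability of a copy is $O_D(\eta^{4D/2})$. This recovers $s(T)\geq4$. In general there are $\binom{R+1}2$ scalar conditions on an edge, and their number is harmless because $D$ is chosen after $R$.

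\subsection{Proof of Proposition \ref{prop:edge}}

Let $G=(\langle g_i,g_j\rangle)_{i,j\in[R]}$ be the Gram matrix of $R$ independent standard Gaussian vectors in $\R^D$. We use the formula for the Wishart distribution \cite[Theorem 3.2.1]{Muirhead}. It states that for $D\geq R$, the matrix $G$ has density
\begin{equation}\label{eq:wishart}
c_{R,D}(\det G)^{(D-R-1)/2}\exp(-\tfrac12\tr G)
\end{equation}
on the positive definite matrices, with respect to Lebesgue measure in the entries $(G_{ij})_{i\leq j}$. Here $c_{R,D}>0$.

Let $G_0$ be the matrix with entries $1_{i=j}-1/R$. Its eigenvalues are $0$, with multiplicity one, and $1$, with multiplicity $R-1$. Consider the matrices
$$
G=G_0+\eta I+Z,\qquad Z\text{ symmetric},\qquad |Z_{ij}|\leq\frac{\eta}{2R}.
$$
They all satisfy \eqref{eq:simplex}, and they form a set of measure $(\eta/R)^{R(R+1)/2}$. The operator norm of $Z$ is at most $\eta/2$. Hence the least eigenvalue of $G$ is at least $\eta/2$, the others are at least $1$, and all are at most $3$. In particular $G$ is positive definite, $\det G\geq\eta/2$, and $\tr G\leq3R$. As $D\geq R+1$, integrating \eqref{eq:wishart} over this set gives
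$$
p\gg_{R,D}\eta^{(D-R-1)/2+R(R+1)/2}=\eta^{(D+R^2-1)/2}\geq\eta^{(D+R^2)/2}.
$$

\subsection{Proof of Proposition \ref{prop:copy}}

Suppose that $(g_S)_{S\in E}$ is an $\eta$-simplex for each $E\in\CE$, and let $C\in\CC$. By hypothesis (1), and since $R\geq2$, any $S,S'\in C$ (equal or not) lie in a common member of $\CE$. Therefore
\begin{equation}\label{eq:short}
\Big\|\sum_{S\in C}g_S\Big\|^2=\sum_{S,S'\in C}\langle g_S,g_{S'}\rangle
\leq\sum_{S,S'\in C}\Big(1_{S=S'}-\frac1R+2\eta\Big)=2R^2\eta.
\end{equation}

Choose $C_1,\dots,C_\rho\in\CC$ with linearly independent indicator vectors, and let $M$ be the matrix with these vectors as rows. The random vector
$$
Y=\Big(\sum_{S\in C_1}g_S,\ \dots,\ \sum_{S\in C_\rho}g_S\Big)\in\R^{D\rho}
$$
is Gaussian with covariance matrix $MM^{\mathsf T}\otimes I_D$. The matrix $MM^{\mathsf T}$ is positive definite and has integer entries, so its determinant is at least $1$. Thus the density of $Y$ is everywhere at most $1$. By \eqref{eq:short}, the event in question forces every coordinate of $Y$ to be at most $R\sqrt{2\eta}$ in absolute value. Its probability is consequently at most
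$$
(2R\sqrt{2\eta})^{D\rho}=q^\rho.
$$

\section{The upper bound for joins}\label{sec:upper}

Let $F$ be a $j$-partite $j$-graph with a fixed order on its parts, and write its edges as ordered tuples. For a finite set $V$ and a function $W:V^j\to[0,1]$, define
$$
t_F(W)=\E_{\varphi:V(F)\to V}\prod_{e\in E(F)}W(\varphi(e)).
$$

\begin{lemma}\label{lem:count}
For every $W:V^{3k}\to[0,1]$ we have $t_{J_k}(W)\geq(\E W)^{4^k}$.
\end{lemma}

\begin{proof}
We may assume that $\delta=\E W>0$. The case $k=1$ is known \cite{Mandache,FSSSZ}, and we recall a proof. For $x\in V^3$, let $d_i(x)$ be the average of $W$ over the $i$th coordinate, with the other two fixed. Let $\mu$ be the probability measure on $V^3$ with density $W/\delta$. The convexity of $u\log u$ gives
$$
\E_\mu\log d_i=\delta^{-1}\E(d_i\log d_i)\geq\log\delta.
$$
Using $W\leq1$ and Jensen's inequality, we obtain
$$
t_T(W)=\E(d_1d_2d_3)\geq\delta\,\E_\mu(d_1d_2d_3)\geq\delta\exp\Big(\sum_{i=1}^3\E_\mu\log d_i\Big)\geq\delta^4.
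$$

For $k\geq2$, write $J_k=J_{k-1}*T$. Given $\varphi:V(J_{k-1})\to V$, define $W_\varphi:V^3\to[0,1]$ by
$$
W_\varphi(y)=\prod_{e\in E(J_{k-1})}W(\varphi(e),y).
$$
By the case $k=1$ and convexity,
$$
t_{J_k}(W)=\E_\varphi\,t_T(W_\varphi)\geq\big(\E_\varphi\E_yW_\varphi(y)\big)^4=\big(\E_y\,t_{J_{k-1}}(W(\cdot,y))\big)^4.
$$
By induction and convexity again, the last average is at least $\delta^{4^{k-1}}$.
\end{proof}

\begin{proposition}\label{prop:upper}
Let $P^*$ be obtained from $P=P_{k,\ell}$ as in Section \ref{sec:joins}, and let $r=3k+1$. Then $\ex(n,P^*)\ll_{k,\ell}n^{r-4^{-k}}$.
\end{proposition}

\begin{proof}
Let $H$ be an $r$-graph on a set $V$ of $n$ vertices. An \emph{ordered edge} is a tuple in $V^r$ whose entries form an edge of $H$. For a set $\CA$ of ordered edges, a \emph{copy of $P$ in $\CA$} is an injection $\varphi:V(P)\to V$ which sends each edge of $P$, ordered by parts, into $\CA$. Its \emph{root} is $\varphi(f)$.

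Put $c=\ell+\binom{6k}2$. We first show that if $|\CA|\geq cn^{r-4^{-k}}$, then there is a copy of $P$ in $\CA$. Count the pairs $(\varphi,w)$, with $\varphi:V(J_k)\to V$ and $w\in V$, such that $(\varphi(e),w)\in\CA$ for every $e\in E(J_k)$. By Lemma \ref{lem:count} applied to each function $1_\CA(\cdot,w)$, and by convexity, there are at least
$$
n^{6k+1}(|\CA|/n^r)^{4^k}\geq cn^{6k}
$$
of them. In at most $\binom{6k}2n^{6k}$ pairs, $\varphi$ fails to be injective. So some injective $\varphi$ occurs with $\ell$ different vertices $w$. These lie outside the image of $\varphi$, because ordered edges have distinct entries and $J_k$ has no isolated vertex. This is the required copy.

Let $L=v(P^*)$. Call an ordered edge $e$ \emph{blocked} if there is a set $Z_e$ of at most $L$ vertices, disjoint from $e$, which meets every copy of $P$ in $H$ with root $e$. Choose $U\subset V$ uniformly at random. Let $\CA$ consist of the blocked $e$ whose entries lie in $U$ and for which $Z_e\cap U=\emptyset$. A copy of $P$ in $\CA$ with root $e$ would lie inside $U$ and so miss $Z_e$, which is impossible. Hence $|\CA|<cn^{r-4^{-k}}$. Each blocked $e$ belongs to $\CA$ with probability at least $2^{-r-L}$. It follows that at most $2^{r+L}cn^{r-4^{-k}}$ ordered edges are blocked.

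If $H$ has more edges than this, then it has an edge $\{z_1,\dots,z_r\}$ none of whose orderings is blocked. For each permutation $\pi$ in turn, choose a copy of $P$ with root $(z_{\pi(1)},\dots,z_{\pi(r)})$ which avoids the at most $L$ non-root vertices used so far. The union of these copies is a copy of $P^*$.
\end{proof}

\section{Proof of the main theorems}\label{sec:final}

We first record the choice of parameters for the two deletion arguments.

\begin{lemma}\label{lem:parameters}
Fix integers $R,\rho\geq2$ and $a\geq1$, and let $\eps>0$. There are $D>R$ and $\theta>0$ such that, with $\eta=n^{-\theta}$ and $n\to\infty$,
$$
p\gg n^{-a/(\rho-1)-\eps}\qquad\text{and}\qquad n^aq^\rho=o(p).
$$
\end{lemma}

\begin{proof}
Let $\beta=a/(\rho-1)+\eps/2$. Choose $D>R$ with $\beta R^2/D\leq\eps/4$, and put $\theta=2\beta/D$. Then $q\ll n^{-\beta}$, while Proposition \ref{prop:edge} gives $p\gg n^{-\beta-\eps/4}$. This proves the first bound, and also that
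$$
n^aq^\rho/p\ll n^{a-\beta(\rho-1)+\eps/4}\leq n^{-\eps/4}.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rank}]
Write $\rho=\rho_k(F)$ and $R=\binom rk$, and let $H_n$ be as in Section \ref{sec:construction}.

For (1), fix $D$ and $\eta$ and let $n$ be large. The density $t(K,H_n)$ has mean $p+O(1/n)$. Disjoint $r$-sets are edges independently of one another, so its variance is $O(1/n)$. Hence $t(K,H_n)\geq p/2$ with probability $1-o(1)$.

A proportion $O(1/n)$ of the maps $V(F)\to[n]$ are not injective, so \eqref{eq:copy} gives $\E\,t(F,H_n)\leq q^\rho+O(1/n)$. By Markov's inequality, $t(F,H_n)\leq3q^\rho$ with probability at least $1/2$. Some outcome therefore satisfies both bounds, and the definition of $s(F)$ yields
$$
(p/2)^{s(F)}\leq3q^\rho.
$$
Insert Proposition \ref{prop:edge} and let $\eta\to0$. We find that $s(F)(D+R^2)\geq D\rho$, and letting $D\to\infty$ gives $s(F)\geq\rho$.

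For (2), choose $D$ and $\eta$ by Lemma \ref{lem:parameters} with $a=v(F)-r$, which is positive because $\rho\geq2$. The expected number of edges of $H_n$ is $p\binom nr$. By \eqref{eq:copy}, the expected number of copies of $F$ is at most $n^{v(F)}q^\rho=o(pn^r)$. Removing one edge from each copy leaves an $F$-free $r$-graph with $\gg pn^r$ edges in expectation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ratio}]
The $r+1$ numbers $\binom rk4^{-k}$, for $0\leq k\leq r$, have sum $(5/4)^r$. The largest occurs at $k=\lfloor(r+1)/5\rfloor$, and $1\leq k\leq r/2$ since $r\geq4$. For this $k$, let $F$ be given by Lemma \ref{lem:array}. Theorem \ref{thm:rank}(1) shows that
$$
\frac{s(F)}{e(F)}\geq\frac{\binom rk}{2r4^k}\geq\frac{(5/4)^r}{2r(r+1)}.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:edges}]
Apply Theorem \ref{thm:rank}(1) to $F_m$ with $k=1$, and use Lemma \ref{lem:intersecting}.
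\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:turan}]
Choose $\ell$ so large that
\begin{equation}\label{eq:ell}
\frac{3k+\ell-1}{4^k\ell-1}\leq4^{-k}+\frac\eps2,
\end{equation}
and let $F=P^*$, where $P=P_{k,\ell}$. Lemma \ref{lem:degenerate} gives the degeneracy, and Proposition \ref{prop:upper} gives the upper bound.

For the lower bound we use a partite form of the construction. Take disjoint sets $V_1,\dots,V_r$ of size $\lfloor n/r\rfloor$. Let $\CS$ consist of the $(k+1)$-sets having one vertex in $V_r$ and one in each of the sets $V_{3j-2}\cup V_{3j-1}\cup V_{3j}$, for $j\in[k]$. Attach independent standard Gaussian vectors in $\R^D$ to the members of $\CS$. An $r$-set with one vertex in each $V_i$ contains $R=3^k$ members of $\CS$, and we make it an edge if their vectors form an $\eta$-simplex. The expected number of edges is $p\lfloor n/r\rfloor^r$.

Call an injection $\varphi$ defined on $V(P)$ \emph{aligned} if $\varphi(P_i)\subset V_i$ for all $i$. Such a map sends sections to members of $\CS$. Apply Proposition \ref{prop:copy}, taking for $\CE$ and $\CC$ the families of sections in the edges of $\varphi(P)$ and of $\varphi(\overline P)$ respectively. By Lemma \ref{lem:join}(1) and (2), the probability that $\varphi$ is a copy of $P$ is at most $q^\rho$, where $\rho=4^k\ell$.

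Choose $D$ and $\eta$ by Lemma \ref{lem:parameters}, with $a=v(P)-r=3k+\ell-1$ and with $\eps/2$ in place of $\eps$. The expected number of aligned copies of $P$ is then $o(pn^r)$. Remove an edge from each. By \eqref{eq:ell}, for some outcome this leaves an $r$-partite $r$-graph $H$ with $\gg n^{r-4^{-k}-\eps}$ edges and no aligned copy of $P$.

Suppose that $H$ contains $P^*$. Then $z_j$ lies in $V_{\sigma(j)}$ for some permutation $\sigma$. In the copy $P^\pi$ with $\pi=\sigma^{-1}$, the vertex $f_i$ lies in $V_i$ for every $i$. By Lemma \ref{lem:join}(3) this copy is aligned, which is a contradiction. Thus $H$ is $F$-free.
\end{proof}

\begin{remark}
There is also a Tur\'an counterpart of Theorem \ref{thm:edges}. For $r\geq4$, Lemma \ref{lem:array} with $k=2$ gives an $r$-partite $r$-graph $F$ with $v(F)=2r$, $e(F)\leq64\log r$, and $\rho_2(F)-1\geq r(r+1)/2$. Theorem \ref{thm:rank}(2) then shows that, for large $n$,
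$$
\ex(n,F)\geq n^{r-2/r}\geq n^{r-2\exp(-e(F)/64)}.
$$
So the saving over $n^r$ in the exponent can be exponentially small in the number of edges. In the deletion bound it always exceeds $1/e(F)$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Behrend} F. A. Behrend, On sets of integers which contain no three terms in arithmetical progression, \emph{Proc. Nat. Acad. Sci. U.S.A.} 32 (1946), 331--332.

\bibitem{CFS} D. Conlon, J. Fox, and B. Sudakov, An approximate version of Sidorenko's conjecture, \emph{Geom. Funct. Anal.} 20 (2010), 1354--1366.

\bibitem{CLS} D. Conlon, J. Lee, and A. Sidorenko, Extremal numbers and Sidorenko's conjecture, arXiv:2307.04588.

\bibitem{FSSSZ} J. Fox, A. Sah, M. Sawhney, D. Stoner, and Y. Zhao, Triforce and corners, \emph{Math. Proc. Cambridge Philos. Soc.} 169 (2020), 209--223.

\bibitem{FSSTZ} J. Fox, M. Sankar, M. Simkin, J. Tidor, and Y. Zhou, Ramsey and Tur\'an numbers of sparse hypergraphs, arXiv:2401.00359.

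\bibitem{GreenWolf} B. Green and J. Wolf, A note on Elkin's improvement of Behrend's construction, in \emph{Additive Number Theory}, Springer, 2010, 141--144.

\bibitem{KleitmanSpencer} D. J. Kleitman and J. Spencer, Families of $k$-independent sets, \emph{Discrete Math.} 6 (1973), 255--262.

\bibitem{Lee} H. Lee, On Sidorenko exponents of hypergraphs, arXiv:2509.08680.

\bibitem{Mandache} M. Mandache, A variant of the corners theorem, \emph{Math. Proc. Cambridge Philos. Soc.} 171 (2021), 607--621.

\bibitem{Muirhead} R. J. Muirhead, \emph{Aspects of Multivariate Statistical Theory}, Wiley, 1982.

\bibitem{NieSpiro} J. Nie and S. Spiro, Sidorenko hypergraphs and random Tur\'an numbers, arXiv:2309.12873.

\bibitem{OpenAI} OpenAI, A counterexample to Sidorenko's conjecture, preprint, 2026, github.com/openai/math.

\bibitem{RS} I. Z. Ruzsa and E. Szemer\'edi, Triple systems with no six points carrying three triangles, in \emph{Combinatorics (Keszthely, 1976)}, Vol. II, North-Holland, 1978, 939--945.

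\bibitem{ShapiraYuster} A. Shapira and R. Yuster, On the density of a graph and its blowup, \emph{J. Combin. Theory Ser. B} 100 (2010), 704--719.

\bibitem{Sidorenko} A. Sidorenko, A correlation inequality for bipartite graphs, \emph{Graphs Combin.} 9 (1993), 201--204.

\end{thebibliography}

\end{document}
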